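\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Permutations of $\Z_n$ with Bounded Differential Uniformity for All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(n)$ be the least differential uniformity of a permutation of the cyclic group $\Z_n$. One always has $\Delta(n)\ge2$, with equality exactly when $\Z_n$ admits an almost perfect nonlinear (APN) permutation. The known APN classes, including three recent classes of Tang, cover a set of orders of density zero. We remove the restriction on the order at the cost of an additive constant. First, by enlarging a Costas array, we prove that $\Delta(n)\le7$ for every sufficiently large $n$. Second, by deleting points from Golomb's Sidon set and closing the gaps along residue classes, we prove that $\Delta(n)\le5$ for almost all $n$. Third, we extend Tang's Singer-cycle class to even characteristic, so that $\Delta(q+1)=2$ for every prime power $q\ge3$, and we determine the differential spectrum of every member of the class. Whether $\Delta(n)=2$ for all large $n$ remains open.
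\end{abstract}

\section{Introduction}

For a permutation $F$ of $\Z_n$, $n\ge2$, the \emph{differential uniformity} is
\[
\delta(F)=\max_{a\ne0,\ b}\#\{x\in\Z_n:F(x+a)-F(x)=b\}.
\]
A nontrivial derivative of a permutation omits the value $0$, so $\delta(F)\ge2$. When equality holds, $F$ is called APN. We study
\[
\Delta(n)=\min\{\delta(F):F\text{ is a permutation of }\Z_n\}.
\]

Drakakis, Gow and McGuire~\cite{DGM} studied Costas arrays as permutations of $\Z_n$ and obtained APN permutations of $\Z_{p-1}$ for primes $p$. Any Costas array of order $n$ gives $\Delta(n)\le4$, but the known arrays have bounded order or order very close to a prime power. Panario, Sakzad, Stevens and Wang~\cite{PSSW} gave APN permutations of $\Z_{q-1}$ for prime powers $q$. Tang~\cite{Tang} recently added the orders $q+1$ with $q$ an odd prime power, $(3^d-1)/2$, and $2p$ with $p>5$ a prime congruent to $5$ modulo $6$. The introduction of~\cite{Tang} also records the bounds $\Delta(p)\le3$ and $\Delta(2p)\le8$ of Gupta, Mishra and Gaur.

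Each of these results ties $n$ to the size of a finite field, and together they cover $O(x/\log x)$ orders up to $x$. Random permutations are available for every order, but they only give bounds that grow with $n$; see~\cite{HO} for $n=2^k$. For the groups $\Z_4^k$, Fukui~\cite{Fukui} has proved a bound of $36$, independent of $k$. We know of no earlier constant bound for cyclic groups on any set of orders of positive density.

We give three constructions.
\begin{itemize}
\item Construction~\ref{C:grow} enlarges a Costas array of order $m$ to a permutation of $\Z_n$. It has differential uniformity at most $7$ for suitable choices whenever $0\le n-m\le cn^{2/3}$ (Theorem~\ref{T:seven}). Hence \textbf{$\Delta(n)\le7$ for all sufficiently large $n$} (Corollary~\ref{Cor:seven}).
\item Construction~\ref{C:shrink} shrinks Golomb's Sidon set in $\Z_{p-1}^2$ to a permutation of $\Z_n$. It reaches differential uniformity at most $5$ whenever $1\le p-1-n\le p^{1/19}$ and $p$ is large (Theorem~\ref{T:five}). Hence \textbf{$\Delta(n)\le5$ for almost all $n$} (Corollary~\ref{Cor:five}).
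\item Construction~\ref{C:circle} gives \textbf{APN permutations of $\Z_{q+1}$ for every prime power $q\ge3$}, with their exact differential spectra (Theorem~\ref{T:circle}). For odd $q$ it is Tang's first class. For even $q$ it gives infinitely many new composite APN orders (Corollary~\ref{Cor:circle}).
\end{itemize}

\begin{table}[htbp]
\centering\footnotesize
\caption{Known and new bounds for $\Delta(n)$ ($p$ prime, $q$ a prime power)}
\begin{tabular}{|c|c|c|c|}
\hline
Orders $n$ & Density & Bound & Reference\\ \hline
$q-1$ & $0$ & $2$ & \cite{DGM,PSSW}\\ \hline
$q+1$ ($q$ odd); $(3^d-1)/2$; $2p$ ($5<p\equiv5\bmod6$) & $0$ & $2$ & \cite{Tang}\\ \hline
$p$; $2p$ & $0$ & $3$; $8$ & see \cite{Tang}\\ \hline
$q+1$, all $q\ge3$ & $0$ & $2$ & Theorem~\ref{T:circle}\\ \hline
almost all $n$ & $1$ & $5$ & Corollary~\ref{Cor:five}\\ \hline
all large $n$ & $1$ & $7$ & Corollary~\ref{Cor:seven}\\ \hline
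\end{tabular}
\end{table}

Section~\ref{S:prelim} collects the tools. Sections~\ref{S:grow}--\ref{S:circle} treat the three constructions, Section~\ref{S:compare} compares them with earlier work, and Section~\ref{S:end} states what is left open.

\section{Preliminaries}\label{S:prelim}

Implied constants are absolute, and $o(1)$ refers to $p\to\infty$ or $n\to\infty$. For an odd prime $p$, $\chi$ is the quadratic character of $\F_p$.

\subsection{Differences and Golomb's set}

For a finite subset $U$ of an abelian group, put
\[
R_U(d)=\#\{(P,Q)\in U^2:Q-P=d\}.
\]
If $U\subset\Z_n^2$ is the graph of a permutation $F$, then $\delta(F)=\max_{d\ne0}R_U(d)$. The following fact is due to Golomb~\cite{Golomb}.

\begin{lemma}\label{L:golomb}
Let $L=\{(x,y)\in(\F_p^*)^2:x+y=1\}$, and let $A,B\in\F_p^*$ with $(A,B)\ne(1,1)$. Then $(x,y)$ and $(Ax,By)$ both lie in $L$ if and only if $1,A,B$ are distinct and
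\[
x=\xi(A,B):=\frac{1-B}{A-B},\qquad y=\eta(A,B):=\frac{A-1}{A-B}.
\]
\end{lemma}

\begin{proof}
Solve the linear system $x+y=1$, $Ax+By=1$ with $xy\ne0$.
\end{proof}

A condition on $\xi(A,B)$ or $\eta(A,B)$ will always include the requirement that $1,A,B$ be distinct. Note that $\eta(A,B)=\xi(B,A)$. For primitive roots $g_1,g_2$ of $\F_p$, \emph{Golomb's set} is
\begin{equation}\label{E:golomb}
\{(i,j)\in\Z_{p-1}^2:(g_1^i,g_2^j)\in L\}.
\end{equation}
We call $(g_1^i,g_2^j)$ the \emph{field coordinates} of $(i,j)$. By Lemma~\ref{L:golomb}, each nonzero difference occurs at most once in this set.

A \emph{Costas array} of order $m$ is the graph $S\subset\Z^2$ of a permutation of $\{0,\dots,m-1\}$ such that $R_S(v)\le1$ for all $v\ne0$. Representing \eqref{E:golomb} in $\{1,\dots,p-2\}^2$ and translating gives a Costas array of order $p-2$.

\subsection{Number-theoretic preliminaries}

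We use two results on primes. By Baker, Harman and Pintz~\cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. By Jia~\cite{Jia}, for each $\varepsilon>0$ the interval $[n,n+n^{1/20+\varepsilon}]$ contains a prime for all $n$ outside a set of density zero.

Recall that $\varphi(p-1)=p^{1-o(1)}$. The number $\omega(p-1)$ of prime divisors of $p-1$ satisfies $2^{\omega(p-1)}=p^{o(1)}$.

\begin{lemma}\label{L:roots}
Let $p$ be an odd prime, $m=p-1$, and $g$ a uniformly random primitive root.
\begin{enumerate}
\item[(a)] For $r\ge1$ and $c\in\F_p^*$, we have $\Pr(g^{-r}=c)\le r/\varphi(m)$.
\item[(b)] For $B\in\F_p^*\setminus\{1\}$, we have $\Pr(B\in\{g^t:|t|\le H\})\le2H/\varphi(m)$.
\item[(c)] If $f\in\F_p[T]$ is square-free of degree $D\ge1$ and $f(0)\ne0$, then $|\E\,\chi(f(g))|\le Dp^{-1/2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) counts the roots of a polynomial of degree $r$.

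For (b), let $e$ be the order of $B$. Then $\log_gB$ is uniform on the $\varphi(e)$ elements of order $e$ in $\Z_m$. These are nonzero multiples of $m/e$, so at most $2He/m$ of them have a representative in $[-H,H]$. Now use $e/\varphi(e)\le m/\varphi(m)$.

For (c), expand the indicator of the primitive roots in multiplicative characters $\psi$. The coefficients have absolute sum at most $2^{\omega(m)}$, and Weil's bound~\cite[Chapter~5]{LN} gives $|\sum_{t\ne0}\psi(t)\chi(f(t))|\le D\sqrt p$.
\end{proof}

Let $\mathsf E(A,C)$ count the solutions of $a+c=a'+c'$ with $a,a'\in A$ and $c,c'\in C$. Roche-Newton, Rudnev and Shkredov~\cite{RNRS} proved that if $A,B,C\subset\F_p^*$ and $|A||B||BC|\ll p^2$, then
\[
\mathsf E(A,C)\ll(|A||BC|)^{3/2}|B|^{-1/2}+\max(|A|,|BC|)\,|A||BC|\,|B|^{-1}.
\]
Take $A=B=C=\Gamma$, where $\Gamma$ is a geometric progression with $|\Gamma|\le p^{2/3}$. Since $|\Gamma\Gamma|\le2|\Gamma|$, this and the Cauchy--Schwarz inequality give
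\begin{equation}\label{E:energy}
\mathsf E(\Gamma,\kappa\Gamma)\le\mathsf E(\Gamma,\Gamma)\ll|\Gamma|^{5/2}\qquad(\kappa\in\F_p^*).
\end{equation}

\section{Permutations from Enlarged Costas Arrays}\label{S:grow}

Let $S$ be a Costas array of order $m$, regarded as a subset of $\Z_n^2$, where $n=m+r$ and $0\le r\le m$. A nonzero $d\in\Z_n^2$ has at most four lifts to $(-n,n)^2$, so $R_S(d)\le4$. We fill the $r$ empty rows and columns so that no difference gains more than three further representations. The choices are made by a random greedy process.

\subsection{The construction}

\begin{construction}\label{C:grow}
Start with $T=\emptyset$ and with all points of $S$ unused. For $u=m,\dots,n-1$ in turn, put $s_0=(x_0,y_0)=(u,u)$ and choose three distinct unused points $s_i=(x_i,y_i)\in S$, $i=1,2,3$. Mark them as used, and add to $T$ the four points
\[
P_i=(x_i,y_{i+1}),\qquad i\in\Z_4.
\]
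The output is the union of $T$ and the unused points of $S$.
\end{construction}

The points $P_i$ occupy the same rows and columns as $s_0,\dots,s_3$. Thus the output is the graph of a permutation of $\Z_n$. At every stage, $T$ is disjoint from $S$ and has at most one point in each row and column. Hence $W=S\cup T$ has at most two points in each row and column. The output lies in the final $W$, so it suffices to keep
\[
\mu(d):=R_W(d)-R_S(d)\le3\qquad\text{for all }d\ne0.
\]

\subsection{The differential bound}

Fix a stage $u$, and let $T,W,\mu$ refer to the start of that stage. Call a triple $(s_1,s_2,s_3)\in S^3$ \emph{clean} if its points are distinct and unused and neither $2P_0$ nor $2P_3$ lies in $T+W$. For a clean triple let $\nu(d)$ be the resulting increase of $\mu(d)$. For other triples put $\nu(d)=0$. Define
\[
D_u=\{d:\ P+d\in S\text{ and }P-d\in S\text{ for some $P$ in row $u$ or column $u$}\}.
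\]
If $P$ is in column $u$, then $P+d\in S$ determines the column of $P-d$, hence $P-d$ itself, and leaves at most two values of $d$. The same holds for rows, so $|D_u|\le4m$.

\begin{lemma}\label{L:step}
Assume $\mu(d)\le3$ for all $d\ne0$, and choose the triple uniformly from $S^3$. It fails to be clean with probability $O(r/m)$. For $d\ne0$ we have $\Pr(\nu(d)\ge1)\ll m^{-1}$. If $2d\ne0$, then also
\begin{align*}
\Pr(\nu(d)\ge2)&\ll m^{-2}+m^{-1}1_{D_u}(d),\\
\Pr(\nu(d)\ge3)&\ll m^{-2},\\
\Pr(\nu(d)\ge4)&\ll m^{-3}+m^{-2}1_{D_u}(d).
\end{align*}
\end{lemma}

\begin{proof}
Suppose $2P_0=Q+Q'$ with $Q\in T$ and $Q'\in W$. Given $Q$, the column of $Q'$ is known. This leaves at most two choices of $Q'$, and for each at most two choices of $y_1$. The case of $P_3$ is symmetric. Since $|T|\le4r$ and at most $3r$ points are used, the first claim follows.

A \emph{hit} is a new ordered pair with difference $d$. It is \emph{outer} if it joins some $P_i$ to $W$, and \emph{inner} if it joins two of the $P_i$. Each $P_i$ belongs to at most two hits. There are $O(1)$ patterns of hits, where a pattern records the points $P_i$ involved and the directions.

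To a pattern we attach a graph on the vertex set $\Z_4$.
\begin{itemize}
\item An outer hit at $P_i$ gives the edge $\{i,i+1\}$. Indeed, $(x_i,y_{i+1})\pm d\in W$, so each of $s_i,s_{i+1}$ leaves at most two choices for the other.
\item An inner hit between $P_i$ and $P_j$ prescribes $x_j-x_i$ and $y_{j+1}-y_{i+1}$. It gives the edges $\{i,j\}$ and $\{i+1,j+1\}$, which have the same property.
\end{itemize}
Call the number of edges in a spanning forest the \emph{rank}. Expose the $s_i$ along such a forest, using the constant $s_0$ as the root of its component. This shows that a pattern of rank $\rho$ has probability at most $(2/m)^\rho$. In particular $\Pr(\nu(d)\ge1)\ll1/m$.

View $\Z_4$ as a square, and call $\{i,i+1\}$ the side of $P_i$. An inner hit between neighbouring points gives their two sides. An inner hit between opposite points gives the two diagonals. So a pattern involving at least two points has rank at least $2$. A pattern involving at least three points has rank $3$, unless all its hits are inner hits between opposite points. When $2d\ne0$, that exceptional pattern has at most two hits.

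Now let $2d\ne0$, and call $P_i$ \emph{double} if $P_i+d$ and $P_i-d$ both lie in $W$. A double point has at most $R_W(2d)\le7$ possible positions. The position of $P_1$ determines $(s_1,s_2)$, and that of $P_2$ determines $(s_2,s_3)$. So each of these two points is double with probability $O(m^{-2})$, and both are double with probability $O(m^{-3})$. If the triple is clean and $P_0$ or $P_3$ is double, then $d\in D_u$.

If $\nu(d)\ge2$, then the rank is at least $2$ or some point is double. If $\nu(d)\ge3$, then at least two points are involved. If $\nu(d)\ge4$, then either the rank is $3$, or exactly two points are involved and both are double. The three bounds follow.
\end{proof}

\begin{theorem}\label{T:seven}
There is an absolute constant $c>0$ with the following property. If $n$ is sufficiently large and there is a Costas array of order $m$ with $0\le n-m\le cn^{2/3}$, then $\Delta(n)\le7$.
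\end{theorem}

\begin{proof}
We may assume $r=n-m\ge1$. Put $D=\bigcup_{u=m}^{n-1}D_u$, so that $|D|\le4rm$. Consider the nondecreasing quantity
\[
\Phi=\#\{d\ne0:\mu(d)\ge3\}+\#\{d\in D\setminus\{0\}:\mu(d)\ge2\}.
\]
Call a triple \emph{admissible} if it is clean, $\nu(d)=0$ for the at most three $d$ of order two, and $\mu(d)+\nu(d)\le3$ for all $d\ne0$.

Suppose all earlier triples were admissible. At most $2|T||W|\ll rm$ differences have $\mu(d)\ge1$. Apply Lemma~\ref{L:step} to each $d$ according to the value of $\mu(d)$. The proportion of inadmissible triples is
\[
\ll\frac rm+\frac\Phi m+\frac{rm}{m^2}+\frac{n^2}{m^3}+\frac{|D_u|}{m^2}\ll\frac{r+\Phi}m.
\]
Hence there is an absolute $\varepsilon>0$ such that, for large $n$, at least half of the triples are admissible whenever $\Phi\le\varepsilon m$.

Run Construction~\ref{C:grow} as follows. If $\Phi>\varepsilon m$ at the start of a stage, stop. Otherwise choose a uniformly random admissible triple. Conditionally on the past, the bounds of Lemma~\ref{L:step} hold at every stage with an extra factor of at most two. Differences of order two keep $\mu(d)=0$. For any other $d\ne0$, put
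\[
a=\frac rm,\qquad b(d)=\frac r{m^2}+\frac1m\sum_u1_{D_u}(d),\qquad\text{so that}\quad\sum_db(d)\ll r.
\]
Summing over the stages at which $\mu(d)$ increases, we find that at the end of the process
\[
\Pr(\mu(d)\ge2)\ll a^2+b(d),\qquad\Pr(\mu(d)\ge3)\ll a^3+a\,b(d)+r/m^2.
\]
Therefore the final value of $\Phi$ satisfies
\[
\E\,\Phi\ll n^2a^3+|D|a^2+r\ll r^3/m+r.
\]
For small enough $c$ and large $n$, this gives $\E\,\Phi\le\varepsilon m$. In some outcome the final value of $\Phi$ is thus at most $\varepsilon m$. By monotonicity the process did not stop early in that outcome. Its output has $R(d)\le R_W(d)\le4+3$ for all $d\ne0$.
\end{proof}

\subsection{Orders}

\begin{corollary}\label{Cor:seven}
We have $\Delta(n)\le7$ for all sufficiently large $n$. In particular, $\Delta(n)$ is bounded by an absolute constant for all $n\ge2$.
\end{corollary}

\begin{proof}
By~\cite{BHP} there is a prime $p\in[n-n^{0.525},n]$. Apply Theorem~\ref{T:seven} to Golomb's array of order $p-2$.
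\end{proof}

\section{Permutations from Contracted Golomb Sets}\label{S:shrink}

The second construction starts above $n$ and deletes points. The gaps are closed by changing the integer representatives of the other points, so the Sidon property is retained in $\Z^2$. Throughout this section $p$ is a large prime and
\[
m=p-1,\quad n=m-r,\quad1\le r\le p^{1/19},\quad K=\lceil\sqrt p\log p\rceil,\quad w=Kr.
\]
Thus $r\le w=rp^{1/2+o(1)}\le p^{0.56}$.

\subsection{The construction}

\begin{lemma}\label{L:lift}
Let $X$ be an integer, and let $C\subset[X,X+w)$ be a complete residue system modulo $r$. For an integer $z\in[X,X+m)\setminus C$, let $c(z)\in C$ be congruent to $z$ modulo $r$, and put
\[
\lambda(z)=\begin{cases}z+m,&z<c(z),\\ z,&z>c(z).\end{cases}
\]
Then the $n$ integers $\lambda(z)$ lie in $[X,X+m+w)$ and form a complete residue system modulo $n$.
\end{lemma}

\begin{proof}
The range is clear. Modulo $n$, the map $\lambda$ adds $r$ to the elements below $c(z)$ and fixes the others. In each class modulo $r$, this operation fills the gap at $c(z)$ and vacates the least element of the class. Its image is $[X+r,X+m)$, which consists of $n$ consecutive integers.
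\end{proof}

\begin{construction}\label{C:shrink}
Choose primitive roots $g_1,g_2$ and integers $X_1,X_2\in(-m,0]$. Let $S$ be the set \eqref{E:golomb}, and let $O=(0,0)$. Represent $S\cup\{O\}$ in $[X_1,X_1+m)\times[X_2,X_2+m)$. Suppose that the box $[X_1,X_1+w)\times[X_2,X_2+w)$ contains $r$ points of $S$ whose first coordinates form a complete residue system $C_1$ modulo $r$, and whose second coordinates form a complete residue system $C_2$ modulo $r$. Delete these points. Apply the map of Lemma~\ref{L:lift} for $(X_k,C_k)$ to coordinate $k$ of every remaining point, for $k=1,2$. The output is the resulting set reduced modulo $n$.
\end{construction}

The set $S\cup\{O\}$ is the graph of a permutation of $\Z_m$; a one-point completion of this kind is used in~\cite{PSSW}. By Lemma~\ref{L:lift}, the output is the graph of a permutation of $\Z_n$. From now on $g_1,g_2,X_1,X_2$ are independent and uniformly random.

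\begin{lemma}\label{L:match}
With probability $1-o(1)$, the box contains $r$ points as required in Construction~\ref{C:shrink}.
\end{lemma}

\begin{proof}
Fix $g_1,g_2$. For $V\subset\Z_m^2$ let $Y=|S\cap(V+(X_1,X_2))|$. Then $\E Y=|V|(m-1)/m^2$. Since $R_S(d)\le1$ for $d\ne0$, we have $\E Y(Y-1)\le|V|^2/m^2$. Hence
\begin{equation}\label{E:var}
\operatorname{Var}Y\le\E Y+2|V|^2/m^3\le4\,\E Y.
\end{equation}

For $a,b\in\Z_r$, let $M_{ab}$ count the points $(X_1+t_1,X_2+t_2)$ of $S$ in the box with $(t_1,t_2)\equiv(a,b)\pmod r$. Its mean is $\varrho=K^2(m-1)/m^2$, which tends to infinity. Apply \eqref{E:var} to the entries and to the row and column sums of the matrix $M$. By the inequalities of Chebyshev and Markov, with probability $1-O(1/\varrho)$ all row and column sums are at least $r\varrho/2$ and
\begin{equation}\label{E:frob}
\sum_{a,b}(M_{ab}-\varrho)^2<(r\varrho/4)^2.
\end{equation}

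We claim that $M$ then has $r$ positive entries in distinct rows and columns, which proves the lemma. If not, the Frobenius--K\H{o}nig theorem gives a zero submatrix $I\times J$ with $|I|+|J|=r+1$. By symmetry assume $|I|\le|J|$. If $|I|>r/4$, this submatrix already contradicts \eqref{E:frob}. If $|I|\le r/4$, then $J^c$ has $|I|-1$ elements and
\[
\sum_{a\in I,\ b\in J^c}(M_{ab}-\varrho)\ge|I|r\varrho/2-|I|^2\varrho\ge|I|r\varrho/4.
\]
The sum has fewer than $|I|^2$ terms, so the Cauchy--Schwarz inequality again contradicts \eqref{E:frob}.
\end{proof}

\subsection{The differential bound}

For $k=1,2$ put
\[
\alpha_k=g_k^n=g_k^{-r},\qquad\Gamma_k=\{g_k^t:|t|\le4w\},\qquad\Omega_k=g_k^{X_k}\Gamma_k.
\]
Given $g_k$, a fixed element of $\F_p^*$ lies in $\Omega_k$ with probability $O(w/m)$. For $A\in\F_p^*$ define
\[
\cD(A)=\{B\in\F_p^*:\xi(\alpha_1A,B)\in\Omega_1,\ \xi(\alpha_1^{-1}A,B)\in\Omega_1\}.
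\]
This set depends only on $A$, $g_1$ and $X_1$, and it does not contain $1$. We shall avoid the following events, in which $i,i',j$ are integers of absolute value at most $2$.
\begin{enumerate}
\item[(E1)] For some $A\in\Gamma_1$ and some $B$, both $B$ and $\alpha_2B$ lie in $\cD(A)$.
\item[(E2)] For some $A\in\Gamma_1$, $B\in\cD(A)\cap\Gamma_2$ and $i,j$, we have $\eta(A\alpha_1^i,B\alpha_2^j)\in\Omega_2$.
\item[(E3)] For some $(x,y)\in L$ with $x\in\Gamma_1$, some $i,i'$ and some sign, both $\xi(x\alpha_1^i,y)$ and $\xi(x\alpha_1^{i'},y\alpha_2^{\pm1})$ lie in $\Omega_1$.
\item[(E4)] For some $(x,y)\in L\cap(\Gamma_1\times\Gamma_2)$ and $i,j$, we have $\xi(x\alpha_1^i,y\alpha_2^j)\in\Omega_1$.
\end{enumerate}
The \emph{mirror image} of an event is obtained by exchanging the two coordinates. It has the same probability.

\begin{lemma}\label{L:bad}
Each of the events \textup{(E1)--(E4)} has probability $o(1)$.
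\end{lemma}

\begin{proof}
Fix $g_1$ and $A$. We first show that, averaging over $X_1$,
\begin{equation}\label{E:moments}
\E|\cD(A)|\ll w^2/m,\qquad\E|\cD(A)|^2\ll w^{5/2}/m.
\end{equation}
We may assume $\alpha_1^{\pm1}A\ne1$, since otherwise $\cD(A)$ is empty. Put $\kappa=(\alpha_1A-1)/(\alpha_1^{-1}A-1)$. Then $\kappa\ne0$, and $\kappa\ne1$ because $\alpha_1^2\ne1$. The element $\theta=g_1^{-X_1}$ is uniform in $\F_p^*$. If $B\in\cD(A)$, write $1/\xi(\alpha_1^{\pm1}A,B)=\theta\gamma_\pm$ with $\gamma_\pm\in\Gamma_1$. Then
\[
\theta\gamma_\pm-1=\frac{\alpha_1^{\pm1}A-1}{1-B},\qquad\text{so}\qquad\theta(\gamma_+-\kappa\gamma_-)=1-\kappa\ne0.
\]
Thus $(\gamma_+,\gamma_-)$ determines $\theta$ and $B$, which gives the first bound. Two elements of $\cD(A)$ for the same $\theta$ give a solution of $\gamma_+-\kappa\gamma_-=\gamma'_+-\kappa\gamma'_-$, and this solution determines $\theta$ and both elements. The second bound now follows from \eqref{E:energy}.

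For (E1), a pair of elements of $\cD(A)$ prescribes the value of $\alpha_2$, which is independent of $(g_1,X_1)$. By \eqref{E:moments} and Lemma~\ref{L:roots}(a),
\[
\Pr(\mathrm{E1})\ll w\cdot\frac{w^{5/2}}m\cdot\frac r{\varphi(m)}=r^{9/2}p^{-1/4+o(1)}\le p^{-1/76+o(1)}.
\]

For (E2), count the pairs $(A,B)$ with $B\in\cD(A)$ by \eqref{E:moments}. Then average over $g_2$ using Lemma~\ref{L:roots}(b), and finally over $X_2$. This gives
\[
\Pr(\mathrm{E2})\ll w\cdot\frac{w^2}m\cdot\frac w{\varphi(m)}\cdot\frac wm=r^5p^{-1/2+o(1)}.
\]

For (E3), fix $g_1$ and $x\in\Gamma_1$, which fixes $y=1-x$. The first condition has probability $O(w/m)$ over $X_1$. For $A\ne1$ the map $B\mapsto\xi(A,B)$ is injective, so the second condition confines $\alpha_2$ to $O(w)$ values. Hence
\[
\Pr(\mathrm{E3})\ll w\cdot\frac wm\cdot\frac{wr}{\varphi(m)}=r^4p^{-1/2+o(1)}.
\]

For (E4), fix $g_1$ and $x\in\Gamma_1$. Apply Lemma~\ref{L:roots}(b) to $y=1-x\ne1$, and then average over $X_1$. This gives $\Pr(\mathrm{E4})\ll w^3/(m\varphi(m))=r^3p^{-1/2+o(1)}$.
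\end{proof}

As in Tang's construction on $\Z_{2p}$~\cite{Tang}, we control the exceptional point by making certain discriminants nonsquares.

\begin{lemma}\label{L:disc}
With probability $1/8+o(1)$, the three elements
\begin{equation}\label{E:disc}
\alpha_1(\alpha_1-4),\qquad\alpha_2(\alpha_2-4),\qquad(1+\alpha_1-\alpha_2)^2-4\alpha_1
\end{equation}
are all nonsquares in $\F_p$.
\end{lemma}

\begin{proof}
We have $\alpha_k=t_k^r$, where $t_k=g_k^{-1}$ is a uniformly random primitive root. In particular $\chi(\alpha_k)=(-1)^r$. Lemma~\ref{L:roots}(c), applied to $T^r-4$, shows that the first element is a nonsquare with probability $1/2+o(1)$. Also $\alpha_1\notin\{1,9\}$ with probability $1-o(1)$. For such $\alpha_1$, the cubic $(U-4)((1+\alpha_1-U)^2-4\alpha_1)$ has three distinct nonzero roots, so it stays square-free on substituting $U=T^r$. Apply Lemma~\ref{L:roots}(c) to its two displayed factors and to their product. The other two elements are then both nonsquares with conditional probability $1/4+o(1)$.
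\end{proof}

\begin{theorem}\label{T:five}
If $p$ is a sufficiently large prime and $1\le p-1-n\le p^{1/19}$, then $\Delta(n)\le5$.
\end{theorem}

\begin{proof}
With probability bounded away from zero, $X_1,X_2\in[-m/8,-m/16]$ and the elements \eqref{E:disc} are nonsquares. By Lemmas~\ref{L:match} and~\ref{L:bad}, we can fix such parameters for which Construction~\ref{C:shrink} applies and none of (E1)--(E4) or their mirror images occurs. Since $X_k+w\le0$, the point $O$ is neither deleted nor moved. Let $\widetilde S\subset\Z^2$ be the set of the other $n-1$ points before reduction modulo $n$.

Call $v\in\Z^2\setminus\{0\}$ \emph{realized} if $v=Q-P$ with $P,Q\in\widetilde S$. By Lemma~\ref{L:golomb}, the pair is then unique, and $P$ has field coordinates
\[
(\xi(A,B),\eta(A,B)),\qquad\text{where }(A,B)=(g_1^{v_1},g_2^{v_2}).
\]
For $d\in\Z_n^2\setminus\{0\}$, let $N(d)=N(-d)$ be the number of realized $v\equiv d\pmod n$. The multiplicity of $d$ in the output is
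\begin{equation}\label{E:total}
N(d)+\#\{s\in\widetilde S:s\equiv d\}+\#\{s\in\widetilde S:s\equiv-d\},
\end{equation}
and each of the last two terms is $0$ or $1$.

Represent $d$ by $(h_1,h_2)$ with $|h_k|\le n/2$. Call $v\equiv d$ a \emph{candidate} if $|v_1|,|v_2|<n+2w$. Every realized $v\equiv d$ is a candidate, by Lemma~\ref{L:lift}. Call $h_k$ \emph{small} if $|h_k|<2w$.

If $h_k$ is not small, then $v_k$ takes at most two values over the candidates, and they differ by $n$. If $h_k$ is small, then $v_k\in\{h_k,h_k\pm n\}$, and in all three cases $g_k^{v_k}\in\Gamma_k$. When $h_k$ is small and $v_k=h_k\pm n$, call $v$ \emph{$k$-extreme}. Such a vector has $|v_k|>m-3w$, while all $k$th coordinates in $\widetilde S$ lie in $[X_k,X_k+m+w)$. So if it is realized, the $k$th coordinates of both endpoints are within $4w$ of $X_k$ modulo $m$. Consequently,
\begin{equation}\label{E:extreme}
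\text{if a $k$-extreme $v=Q-P$ is realized, the $k$th field coordinate of $P$ is in }\Omega_k.
\end{equation}

\emph{Step 1: $N(d)\le5$.} If neither $h_k$ is small, there are at most four candidates.

Suppose that only $h_1$ is small and $N(d)\ge6$. Then all six candidates are realized. Let $v_2$ and $v_2+n$ be their second coordinates. By \eqref{E:extreme}, (E1) occurs with $A=g_1^{h_1}$ and $B=g_2^{v_2}$. If only $h_2$ is small, the mirror image occurs.

Suppose that both are small and $N(d)\ge6$. The candidates are $(h_1+in,h_2+jn)$ with $i,j\in\{0,\pm1\}$. If there is no $j$ for which both $(1,j)$ and $(-1,j)$ are realized, then each $j$ accounts for exactly two realized vectors, one of them $(0,j)$. In that case $(0,1)$ and $(0,-1)$ are both realized. So, after exchanging the coordinates if necessary, both $(\pm1,j)$ are realized for some $j$. Then $A=g_1^{h_1}\in\Gamma_1$ and $B=g_2^{h_2+jn}\in\cD(A)\cap\Gamma_2$. Only three candidates are not $2$-extreme, so some $2$-extreme candidate is realized. By \eqref{E:extreme}, (E2) occurs. Each case is a contradiction.

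\emph{Step 2: if $d\equiv s$ for some $s\in\widetilde S$, then $N(d)\le4$.} Let $(x,y)\in L$ be the field coordinates of $s$. The vector $s=s-O$ is itself a candidate. Hence every candidate has $(A,B)=(x\alpha_1^i,y\alpha_2^j)$ with $|i|,|j|\le2$. Moreover $x\in\Gamma_1$ if $h_1$ is small, and $y\in\Gamma_2$ if $h_2$ is small.

Suppose $N(d)\ge5$, so that at least one $h_k$ is small. If both are small, some extreme candidate is realized, and (E4) or its mirror image occurs. If only $h_1$ is small, at least three of the four $1$-extreme candidates are realized. They include one with $v_2=s_2$ and one with $v_2=s_2\pm n$, so (E3) occurs. If only $h_2$ is small, the mirror image of (E3) occurs. Each case is again a contradiction.

\emph{Step 3: there are no $s,s'\in\widetilde S$, equal or not, with $s+s'\equiv0\pmod n$.} All coordinates in $\widetilde S$ lie in $[-m/8,15m/16+w)$. So such points would satisfy $s+s'=(in,jn)$ with $i,j\in\{0,1\}$. Their field coordinates then obey $xx'=\alpha_1^i$ and $(1-x)(1-x')=\alpha_2^j$. Thus $x\in\F_p$ is a root of
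\[
T^2-(1+\alpha_1^i-\alpha_2^j)T+\alpha_1^i.
\]
If $(i,j)\ne(0,0)$, the discriminant is one of the nonsquares \eqref{E:disc}, which is impossible. If $i=j=0$, then $x$ has order six, so $s_1\equiv\pm m/6\pmod m$. But $s_1+s_1'=0$ and $s_1,s_1'\ge-m/8$ force $|s_1|\le m/8$, a contradiction.

By Step 3, at most one of the last two terms of \eqref{E:total} is nonzero. If one is, then $N(d)\le4$ by Step 2. Otherwise Step 1 applies. So \eqref{E:total} is at most $5$.
\end{proof}

\subsection{Orders}

\begin{corollary}\label{Cor:five}
We have $\Delta(n)\le5$ for all $n$ outside a set of density zero.
\end{corollary}

\begin{proof}
Apply Jia's theorem~\cite{Jia} to $n+2$, with $1/20+\varepsilon<1/19$. For almost all $n$ it supplies a prime $p$ as in Theorem~\ref{T:five}.
\end{proof}

If consecutive primes differ by $O(p^{1/20})$, as follows from Cram\'er's conjecture, then Theorem~\ref{T:five} applies to every large $n$.

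\section{APN Permutations from the Unit Circle}\label{S:circle}

Tang's criterion for the Singer-cycle class refers to the involution of the Singer group, which exists only for odd $q$. We use instead the standard model of the projective line as the unit circle of $\F_{q^2}$. The same quadratic equation then works in every characteristic and also yields the spectrum.

\subsection{The construction}

\begin{construction}\label{C:circle}
Let $q\ge3$ be a prime power, write $\bar z=z^q$, and let $\zeta$ generate $U=\{z\in\F_{q^2}:z\bar z=1\}$. Choose $a,b\in\F_{q^2}^*$ with $a\bar a\ne b\bar b$, and put $M(z)=(az+b)/(\bar bz+\bar a)$. Define $F_{a,b}\colon\Z_{q+1}\to\Z_{q+1}$ by $M(\zeta^i)=\zeta^{F_{a,b}(i)}$.
\end{construction}

Such $a,b$ exist because the norm maps onto $\F_q^*$ and $q\ge3$. The map $M$ has nonzero determinant and no zero or pole on $U$, and $\overline{M(z)}=1/M(z)$ for $z\in U$. So $M$ permutes $U$.

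\subsection{The APN property}

Let $A_j$ be the number of pairs $(h,k)\in\Z_{q+1}^2$, $h\ne0$, for which the equation $F_{a,b}(i+h)-F_{a,b}(i)=k$ has exactly $j$ solutions. Put $\epsilon=0$ if $q$ is even. If $q$ is odd, put $\epsilon=1$ or $-1$ according as $a\bar ab\bar b$ is a square or a nonsquare in $\F_q$.

\begin{theorem}\label{T:circle}
The permutation $F_{a,b}$ is APN, and
\[
A_1=q-\epsilon,\qquad A_0=A_2=(q^2+\epsilon)/2.
\]
\end{theorem}

\begin{proof}
We count the $z\in U$ with $M(Az)=BM(z)$, where $A,B\in U$ and $A\ne1$. There are none if $B=1$. If $B\ne1$, clearing denominators gives a quadratic in $z$ with leading coefficient $a\bar bA(1-B)\ne0$ and constant term $\bar ab(1-B)$. Hence $F_{a,b}$ is APN.

The product of the two roots is $c/A$, where $c=(\bar ab)^{1-q}\in U$. So if one root lies in $U$, both do. There is exactly one solution $z$ precisely when $z$ is a root and $Az^2=c$. Each $z\in U$ with $z^2\ne c$ determines one such pair $(A,B)$. Therefore $A_1=q+1-\#\{z\in U:z^2=c\}$.

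For even $q$, the element $c$ has one square root in $U$. For odd $q$, we have $c^{(q+1)/2}=(a\bar ab\bar b)^{(1-q)/2}=\epsilon$, so it has $1+\epsilon$ square roots in $U$. This gives $A_1$. Finally, $A_0+A_1+A_2=A_1+2A_2=q(q+1)$.
\end{proof}

For odd $q$, these are the two spectra that were found by computation in~\cite{Tang} for primes $q\le23$.

\subsection{Orders}

\begin{corollary}\label{Cor:circle}
We have $\Delta(2^k+1)=2$ for all $k\ge2$. If $k>1$ and $k\equiv1\pmod{420}$, then $n=2^k+1$ is composite. Moreover, $n$ is none of the three order forms in~\cite{Tang}, and none of $n+1,\dots,n+4$ is a prime power.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{T:circle}. For the second, $n>3$ is odd and divisible by $3$. So $n$ is composite, and it is not $2p$, $(3^d-1)/2$, or $q+1$ with $q$ odd. The numbers $n+1=2(2^{k-1}+1)$ and $n+3=4(2^{k-2}+1)$ are not prime powers. The orders of $2$ modulo $25$ and $49$ are $20$ and $21$. Hence $n+2\equiv5\pmod{25}$ and $n+4\equiv7\pmod{49}$, and these are not prime powers either.
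\end{proof}

\section{Comparison with Known Classes}\label{S:compare}

Theorem~\ref{T:circle} contains Tang's first class and removes its hypothesis on the characteristic. Corollary~\ref{Cor:circle} separates infinitely many of the resulting orders from all the order forms considered in~\cite{Tang}.

Corollaries~\ref{Cor:seven} and~\ref{Cor:five} are of a different kind. They do not produce APN permutations, but they need no arithmetic structure in $n$. For example, Corollary~\ref{Cor:seven} covers all large word sizes $n=2^k$, and it lowers the bound $\Delta(2p)\le8$ to $7$ for large $p$. Both proofs are probabilistic, and we have not computed how large $n$ must be.

\section{Conclusion}\label{S:end}

We have shown that $2\le\Delta(n)\le7$ for all large $n$, that $\Delta(n)\le5$ for almost all $n$, and that $\Delta(q+1)=2$ for every prime power $q\ge3$. The strongest possible statement would be that $\Delta(n)=2$ with finitely many exceptions. There is at least one exception, since every permutation of $\Z_3$ is affine and so $\Delta(3)=3$. We have neither proved nor disproved that statement. Our first two constructions allow four representations of a typical difference through reduction modulo $n$ alone, so a bound below four for general $n$ appears to need a different idea.

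\end{document}
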